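\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\renewcommand{\baselinestretch}{1.3}

\title{Ringdown doublets of rotating Kerr black holes in modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ringdown of a Kerr-MOG black hole, keeping the coupling between the metric and the vector field. The short-wave equations for tensor-vector conversion are solved exactly along every null geodesic of positive energy. The conversion splits each light ring frequency into a doublet, and the splitting is of the same order in the multipole number as the damping rate. We obtain it in closed form for any subextremal spin, any value of the MOG parameter $\alpha$, and any inclination of the orbit. We prove a sharp bound on the splitting, which implies that the two families of modes interlace. For the equatorial modes we find a parameter-free sum rule and an explicit expression for $\alpha$ in terms of the ringdown frequencies. A second derivation, from the exact separated perturbation equations, confirms the splitting and extends it uniformly to $\alpha\to0$. All results hold equally for Kerr-Newman black holes.
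\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging black holes \cite{Abbott} end with a ringdown, whose frequencies are the quasinormal modes (QNMs) of the remnant. Analytic formulas for these modes show which features of the signal can distinguish a modified gravity from general relativity.

One such theory is Moffat's scalar-tensor-vector gravity (MOG) \cite{Moffat0}. Its rotating black hole \cite{Moffat3} depends on a mass $M$, a spin $a$, and a dimensionless parameter $\alpha$. Wei and Liu \cite{WeiLiu} estimated the ringdown modes and the final spin of Kerr-MOG mergers, following the approach of Ref. \cite{Jai}. For the ringdown they used the light ring/QNM correspondence \cite{Mashhoon,Cardoso},
\begin{equation}
 \omega=|m|\Omega_{c}-i\left(n+\tfrac12\right)\lambda ,\label{old}
\end{equation}
where $\Omega_c$ and $\lambda$ are the angular speed and the Lyapunov exponent of an equatorial light ring. After a comparison with the nonrotating data of Ref. \cite{Manfredi}, they confined the estimate to $\alpha\leq1$.

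The matter-free theory used in Ref. \cite{WeiLiu} is equivalent to Einstein-Maxwell theory, so later work on Kerr-Newman black holes applies to it. The geodesic description of modes with general $m/\ell$ \cite{Yang} was extended to this background in Ref. \cite{Li}. There the gravitational and electromagnetic perturbations decouple in the eikonal limit and have the same frequencies. The coupled problem has been treated for slow rotation \cite{Pani}, for weak charge \cite{Mark}, and numerically \cite{Dias,Dias2}. Recently Hintz \cite{Hintz} separated the coupled equations. The resulting ordinary differential equations have been solved numerically \cite{DCH}, and expanded in $a\omega$ and near extremality \cite{DiRusso}. To our knowledge, the large-$\ell$ frequencies of the coupled system have been given in closed form through order $\ell^{0}$ only on two edges of the parameter space. One is $a=0$, where they follow from Moncrief's potentials \cite{Moncrief}. The other is the near-extremal limit of the modes with $\ell=m$ \cite{Dias}.

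The effect missing from Eq. (\ref{old}) is the periodic conversion of gravitational and vector waves into each other in the field of a charged hole \cite{Gerlach,Sibgatullin}. Ould El Hadj and Dolan \cite{Hadj} treated it by geometric optics for $a=0$ and proposed the rotating case as an extension. With rotation the coupling has a phase that varies along the ray, so the conversion is no longer given by the integral of the coupling strength.

In this work we solve the conversion problem exactly, and use the solution to derive
\begin{equation}
 \omega^{\pm}_{\ell mn}=\omega_{0}(\ell,m)\pm\delta-i\left(n+\tfrac12\right)\lambda+O(\ell^{-1}).\label{main}
\end{equation}
Here $\omega_0$ is the geodesic frequency. The shift $\delta$ is given by Eq. (\ref{delta}) for inclined orbits and by Eq. (\ref{equat}) for equatorial ones. It does not vanish as $\ell\to\infty$, and there is no upper limit on $\alpha$. The solution of the conversion equations and the bound on $\delta$ are exact results. The frequency formulas are WKB expansions at fixed $n$. As in Refs. \cite{Cardoso,Yang}, their error terms give the order of the first omitted term and are not rigorous remainder bounds. We do not revisit the final spin.

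The plan is as follows. Section \ref{KerrMOG} describes the black hole and its null geodesics. Section \ref{conversion} derives and solves the conversion equations. The ringdown modes are obtained in Sec. \ref{ringdown}, and Sec. \ref{Conclusion} contains the conclusions.

\section{Kerr-MOG black hole and null geodesics}
\label{KerrMOG}

As in Refs. \cite{Moffat3,WeiLiu}, we neglect the mass of the vector field, take $G=G_N(1+\alpha)$ to be constant, and set $G_N=1$. After a constant rescaling of the vector field, its field strength $F_{\mu\nu}$ obeys
\begin{equation}
 R_{\mu\nu}=2F_{\mu\sigma}F_{\nu}{}^{\sigma}-\tfrac12 g_{\mu\nu}F_{\sigma\beta}F^{\sigma\beta},\qquad \nabla^{\mu}F_{\mu\nu}=0.\label{field}
\end{equation}
The Kerr-MOG metric is
\begin{equation}
 ds^{2}=-\frac{\Delta}{\rho^{2}}(dt-a\sin^{2}\theta\,d\phi)^{2}+\frac{\rho^{2}}{\Delta}dr^{2}+\rho^{2}d\theta^{2}
 +\frac{\sin^{2}\theta}{\rho^{2}}\big((r^{2}+a^{2})d\phi-a\,dt\big)^{2},
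\end{equation}
with
\begin{equation}
 \Delta=r^{2}-2Mr+a^{2}+Q^{2},\quad Q=M\sqrt{\frac{\alpha}{1+\alpha}},\quad p=a\cos\theta,\quad \zeta=r+ip,\quad \rho^{2}=|\zeta|^{2}.
\end{equation}
We assume $\alpha>0$ and $0\leq a<M/\sqrt{1+\alpha}$, so that the outer horizon lies at $r_+>M$. The background vector field is
\begin{equation}
 F={\rm Re}\,\frac{QZ}{\zeta^{3}},\qquad
 Z=\zeta\Big[dr\wedge(dt-a\sin^{2}\theta\,d\phi)+i\sin\theta\,d\theta\wedge\big((r^{2}+a^{2})d\phi-a\,dt\big)\Big],\label{FZ}
\end{equation}
where $Z$ is the self-dual conformal Killing-Yano form.

Let $k^\mu$ be tangent to a null geodesic, normalized to unit energy, with angular momentum $L$ and Carter constant $\mathcal K$. A dot denotes the Mino time derivative $d/d\tau=\rho^2k^\mu\nabla_\mu$. With $P=r^2+a^2-aL$, the geodesic equations \cite{Carter} are
\begin{equation}
 \dot r^{2}=\mathcal R=P^{2}-\mathcal K\Delta,\qquad
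 \dot\theta^{2}=\mathcal K-\Big(\frac{L}{\sin\theta}-a\sin\theta\Big)^{2},\qquad
 \dot t=\frac{(r^{2}+a^{2})P}{\Delta}+a(L-a)+p^{2}.\label{geo}
\end{equation}
Putting $B=2a(a-L)-\mathcal K$ and $C=a^2[(L-a)^2-\mathcal K]$, we have
\begin{equation}
 \mathcal R=r^{4}+Br^{2}+2M\mathcal Kr+C-Q^{2}\mathcal K,\qquad \dot p^{2}=\mathcal U=-p^{4}+Bp^{2}-C,\label{quartics}
\end{equation}
together with $\ddot r=\mathcal R'/2$ and $\ddot p=\mathcal U'/2$.

Our solution rests on a common factorization of these two quartics. Define
\begin{equation}
 b=\frac{M\sqrt{\mathcal K}}{Q},\qquad x=r-\frac{Q^{2}}{M},\qquad
 D=\sqrt{(B+b^{2})^{2}-4C},\qquad X_{1,2}=\frac{B+b^{2}\pm D}{2},\label{defs}
\end{equation}
and
\begin{equation}
 R_{1}=r^{2}+X_{1},\qquad R_{2}=r^{2}+X_{2},\qquad U_{1}=X_{1}-p^{2},\qquad U_{2}=p^{2}-X_{2}.
\end{equation}
The constant $D$ is real, because $D^2=(2p^2-B-b^2)^2+4(\dot p^2+b^2p^2)$. Expanding the products gives
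\begin{equation}
 \mathcal R+b^{2}x^{2}=R_{1}R_{2},\qquad \mathcal U+b^{2}p^{2}=U_{1}U_{2},\qquad \rho^{2}=R_{1}-U_{1}=R_{2}+U_{2}.\label{factor}
\end{equation}
We call a ray inclined if $\mathcal K>0$ and $p$ does not vanish identically. On such a ray $p$ and $\dot p$ never vanish together, since $\mathcal U'(0)=0$. Hence $U_1U_2>0$. As $U_1+U_2=D\geq0$, the quantities $U_1$, $U_2$, and $D$ are all positive. Outside the horizon $x>0$, so $R_1$ and $R_2$ are positive as well.

\section{Tensor-vector conversion}
\label{conversion}

\subsection{Transport equations}

We first rederive the short-wave equations \cite{Gerlach,Sibgatullin,Hadj}, since we need the phase of the coupling. Let $h_{\mu\nu}$ and $\varphi_\mu$ be the perturbations of the metric and of the vector potential, and let $\mathcal F=d\varphi$. In the de Donder and Lorenz gauges, Eq. (\ref{field}) gives
\begin{align}
 \Box h_{\mu\nu}&=-4\big(\mathcal F_{\mu\sigma}F_{\nu}{}^{\sigma}+\mathcal F_{\nu\sigma}F_{\mu}{}^{\sigma}\big)+2g_{\mu\nu}\mathcal F_{\sigma\beta}F^{\sigma\beta}+\dots,\label{linh}\\
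 \Box\varphi_{\mu}&=F^{\sigma\beta}\nabla_{\sigma}h_{\beta\mu}+\dots,\label{linv}
\end{align}
where the omitted terms contain no derivative of the perturbation. Insert $(h,\varphi)=(\hat h,\hat\varphi)e^{i\omega\mathcal S}$ with $\omega$ large. At order $\omega^2$, the vector $k_\mu=\nabla_\mu\mathcal S$ is null.

Let $w^\mu$ be a complex null vector orthogonal to $k^\mu$, parallel transported along the ray, with $w\cdot\bar w=1$. We write contractions as subscripts. The gauge condition $k^\mu\hat h_{\mu\nu}=\frac12k_\nu\hat h^\sigma{}_\sigma$ implies $\hat h_{kw}=\hat h_{w\bar w}=0$. With $\Phi=F_{kw}$, the vector $k_\sigma F^{\sigma\beta}$ equals $\Phi\bar w^\beta+\bar\Phi w^\beta$ up to a multiple of $k^\beta$. Contracting Eqs. (\ref{linh}) and (\ref{linv}) with $w$, we find at order $\omega$
\begin{equation}
 \mathcal D\hat h_{ww}=-8\Phi\,\hat\varphi_{w},\qquad \mathcal D\hat\varphi_{w}=\bar\Phi\,\hat h_{ww},\qquad \mathcal D=2k^{\mu}\nabla_{\mu}+\nabla_{\mu}k^{\mu}.
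\end{equation}

Since $Z$ is self-dual, we can arrange $\bar Z_{kw}=0$ by exchanging $w$ and $\bar w$ if necessary. By the Walker-Penrose theorem \cite{Walker}, $Z_{kw}$ is constant along the ray, with $|Z_{kw}|^2=2\mathcal K$. There is thus no conversion if $\mathcal K=0$. Otherwise we fix the phase of $w$ by
\begin{equation}
 Z_{kw}=\sqrt{2\mathcal K}.\label{frame}
\end{equation}
This determines $w$ from the position and $k$ alone, up to a multiple of $k$. The polarization frame is therefore single valued, stationary, and axisymmetric. Equation (\ref{FZ}) now gives $\sqrt2\,\Phi=Q\sqrt{\mathcal K}/\zeta^3$.

Write $\hat h_{ww}=2\sqrt2\,\mathcal A\psi_1$ and $\hat\varphi_w=i\mathcal A\psi_2$, where $\mathcal A$ solves the scalar transport equation $\mathcal{DA}=0$. Then
\begin{equation}
 i\dot\psi_{1}=q\,\frac{\bar\zeta}{\zeta^{2}}\,\psi_{2},\qquad i\dot\psi_{2}=q\,\frac{\zeta}{\bar\zeta^{2}}\,\psi_{1},\qquad q=Q\sqrt{\mathcal K}=b(r-x).\label{two}
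\end{equation}
The evolution is unitary. For a normalized solution, $|\psi_1|^2$ and $|\psi_2|^2$ are the tensor and vector fractions of the energy. The opposite helicity obeys the same equations with $p\to-p$.

\subsection{Exact solution}

If $p\equiv0$, the coupling is real and the solutions of Eq. (\ref{two}) are
\begin{equation}
 \psi=\frac{1}{\sqrt2}\begin{pmatrix}1\\ \pm1\end{pmatrix}\exp\Big(\mp i\int\frac{q}{r}\,d\tau\Big).\label{planar}
\end{equation}
For an inclined ray, define $u=\dot r+ibx$ and $v=\dot p+ibp$. We shall show that an orthonormal basis of solutions is
\begin{equation}
 \Psi_{+}=e^{-i\chi}\begin{pmatrix}e_{1}\\ e_{2}\end{pmatrix},\qquad
 \Psi_{-}=e^{i\chi}\begin{pmatrix}\bar e_{2}\\ -\bar e_{1}\end{pmatrix},\label{exact}
\end{equation}
where
\begin{equation}
 e_{1}=\frac{R_{2}U_{1}-iuv}{\zeta\sqrt{2DR_{2}U_{1}}},\qquad
 e_{2}=\frac{R_{2}U_{1}+iuv}{\bar\zeta\sqrt{2DR_{2}U_{1}}},\qquad
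 \dot\chi=b\Big(1-\frac{rx}{R_{2}}\Big)+\frac{bp^{2}}{U_{1}}.\label{chi}
\end{equation}
The amplitudes $e_{1,2}$ are algebraic, and the phase $\chi$ is the sum of a radial and an angular integral.

To prove this, put $\zeta\psi_1=f_1+if_2$ and $\bar\zeta\psi_2=f_1-if_2$. Equation (\ref{two}) becomes
\begin{equation}
 r\dot f_{1}-p\dot f_{2}=(\dot r-iq)f_{1}-\dot pf_{2},\qquad p\dot f_{1}+r\dot f_{2}=\dot pf_{1}+(\dot r+iq)f_{2}.
\end{equation}
Solving for the derivatives and using $q=b(r-x)$, we get
\begin{align}
 \rho^{2}\dot f_{1}&=(ru+pv-ib\rho^{2})f_{1}+(p\bar u-r\bar v)f_{2},\label{f1}\\
 \rho^{2}\dot f_{2}&=(r\bar u+p\bar v+ib\rho^{2})f_{2}-(pu-rv)f_{1}.\label{f2}
\end{align}
Equation (\ref{factor}) says that $|u|^2=R_1R_2$ and $|v|^2=U_1U_2$. It also gives $\ddot r=r(R_1+R_2)-b^2x$ and $\ddot p=p(U_1-U_2)-b^2p$. Therefore
\begin{equation}
 \frac{\dot u}{u}=r\bar u\Big(\frac{1}{R_{1}}+\frac{1}{R_{2}}\Big)+ib,\qquad
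 \frac{\dot v}{v}=p\bar v\Big(\frac{1}{U_{2}}-\frac{1}{U_{1}}\Big)+ib.\label{uv}
\end{equation}
Up to the constant $\sqrt{2D}$, the proposed solution $\Psi_+$ has $f_1=\sqrt{R_2U_1}\,e^{-i\chi}$ and $f_2=-uvf_1/(R_2U_1)$. By Eqs. (\ref{chi}) and (\ref{uv}),
\begin{equation}
 \frac{\dot f_{1}}{f_{1}}=\frac{ru}{R_{2}}-\frac{pv}{U_{1}}-ib,\qquad
 \frac{\dot f_{2}}{f_{2}}=\frac{r\bar u}{R_{1}}+\frac{p\bar v}{U_{2}}+ib.
\end{equation}
The off-diagonal terms in Eqs. (\ref{f1}) and (\ref{f2}) are
\begin{equation}
 (p\bar u-r\bar v)\frac{f_{2}}{f_{1}}=ru\frac{U_{2}}{R_{2}}-pv\frac{R_{1}}{U_{1}},\qquad
 -(pu-rv)\frac{f_{1}}{f_{2}}=p\bar v\frac{R_{2}}{U_{2}}-r\bar u\frac{U_{1}}{R_{1}}.
\end{equation}
Both equations now follow from $\rho^2=R_2+U_2=R_1-U_1$. The normalization follows from $|f_1|^2+|f_2|^2=R_2U_1+R_1U_2=D\rho^2$. Finally, if $(\psi_1,\psi_2)$ solves Eq. (\ref{two}), so does the orthogonal vector $(\bar\psi_2,-\bar\psi_1)$. This gives $\Psi_-$ and completes the proof.

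In particular, a wave that is purely gravitational at $\tau_0$ has at $\tau$ the vector fraction
\begin{equation}
 |\psi_2|^{2}=\Big|\bar e_{1}(\tau_{0})e_{2}(\tau)-e_{2}(\tau_{0})\bar e_{1}(\tau)\,e^{2i[\chi(\tau)-\chi(\tau_{0})]}\Big|^{2}.
\end{equation}
This extends the nonrotating result $\sin^2\int q\,d\tau/r$ of Ref. \cite{Hadj} to arbitrary spin.

\section{Ringdown modes}
\label{ringdown}

\subsection{Spherical photon orbits}

The spherical photon orbits satisfy $\mathcal R=\mathcal R'=0$ at a radius $r_c>r_+$. By Eqs. (\ref{geo}) and (\ref{quartics}), at $r=r_c$ we have
\begin{equation}
 P=\frac{2r\Delta}{r-M},\qquad \mathcal K=\frac{4r^{2}\Delta}{(r-M)^{2}},\qquad
 B=-2r^{2}-\frac{M\mathcal K}{r},\qquad C=r^{4}-\mathcal K(Mr-Q^{2}).\label{sph}
\end{equation}
In the variables of Eq. (\ref{factor}), the same two conditions read
\begin{equation}
 b^{2}x^{2}=R_{1}R_{2},\qquad b^{2}x=r(R_{1}+R_{2}),\qquad\text{so that}\qquad 1-\frac{rx}{R_{2}}=\frac{R_{2}}{R_{1}+R_{2}}.\label{sph2}
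\end{equation}
The quotient $\mathcal R/(r-r_c)^2=r^2+2r_cr+{\rm const}$ increases for $r>0$. It is positive at $r=M$, because $\Delta(M)<0$. Hence the orbit is unstable, and $\mathcal R$ has no other zero in $r\geq r_+$.

Since $B<0$, an inclined orbit has $C<0$, and
\begin{equation}
 \mathcal U=(p_{+}^{2}-p^{2})(p^{2}+p_{-}^{2}),\qquad p_{\pm}^{2}=\tfrac12\big(\sqrt{B^{2}-4C}\pm B\big).
\end{equation}
With $p=p_+\sin\vartheta$ we have $d\tau=d\vartheta/\sqrt{p^2+p_-^2}$. We denote the Mino time average over a polar period by $\langle\cdot\rangle$. The polar frequency and the Lyapunov exponent are
\begin{equation}
 \Omega_{\theta}=\frac{2\pi}{\oint\dot t\,d\tau},\qquad \lambda=\frac{\sqrt{\mathcal R''(r_{c})/2}}{\langle\dot t\rangle},\qquad\text{where}\qquad
 \langle\dot t\rangle=\frac{r_{c}(r_{c}^{2}+3Mr_{c}-2Q^{2})}{r_{c}-M}+\langle p^{2}\rangle.\label{freqs}
\end{equation}

We recall the WKB result for a scalar field \cite{Yang,Li}. A mode $\mathcal Ae^{i\omega_0\mathcal S}$ is carried by the rays that have the constants of a spherical orbit and move away from it, so that $\dot r$ has the sign of $r-r_c$. The conditions
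\begin{equation}
 \omega_{0}L=m,\qquad \omega_{0}\oint\dot\theta\,d\theta=2\pi\left(\ell-|m|+\tfrac12\right)\label{BS}
\end{equation}
fix $\omega_0$ and $r_c$. The regular solutions of $\mathcal{DA}=0$ behave as $(r-r_c)^ne^{-(n+1/2)\lambda t}$. The scalar frequencies are thus $\omega_0-i(n+\frac12)\lambda+O(\ell^{-1})$. Also $\partial\omega_0/\partial\ell=\Omega_\theta$ at fixed $m$.

\subsection{Inclined modes}

We now restore the coupling, at fixed $\alpha$ and fixed inclination. On the same family of rays, the general solution of the coupled transport equations is $\mathcal A_+\Psi_++\mathcal A_-\Psi_-$ with $\mathcal{DA}_\pm=0$. It remains to express $\chi$ as a function on this family.

For any constant $\delta$, Eqs. (\ref{geo}) and (\ref{chi}) show that $\dot\chi-\delta\,\dot t$ is a sum $J_r(r)+J_\theta(p)$. Choose
\begin{equation}
 \delta=\frac{\langle\dot\chi\rangle}{\langle\dot t\rangle}\bigg|_{r_{c}}
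 =\frac{b}{\langle\dot t\rangle}\left[\frac{R_{2}}{R_{1}+R_{2}}+\Big\langle\frac{p^{2}}{U_{1}}\Big\rangle\right]_{r_{c}},\label{delta0}
\end{equation}
so that $J_r(r_c)+\langle J_\theta\rangle=0$. We may then take
\begin{equation}
 \chi=\delta\,t+\int\frac{J_{r}(r)-J_{r}(r_{c})}{\dot r}\,dr+\int\big(J_{\theta}-\langle J_{\theta}\rangle\big)\,d\tau.
\end{equation}
The radial integral is smooth at $r_c$, where $\dot r$ has a simple zero. The angular integral is periodic. Thus $\Psi_\pm$ equals $e^{\mp i\delta t}$ times a smooth, single-valued unit vector that is independent of $t$ and $\phi$. The frame (\ref{frame}) is also single valued, so the conditions (\ref{BS}) are unchanged.

To check the boundary conditions, let $dr_*=(r^2+a^2)dr/\Delta$. At infinity $\dot r=P+O(1)$, so $\chi=\delta(t-r_*)+O(1)$. At the horizon $\dot r=-P+O(\Delta)$, so $\chi-\delta(t+r_*)$ is regular. Multiplication by $\Psi_\pm$ therefore turns a scalar mode into a coupled mode that is outgoing at infinity and ingoing at the horizon, with its frequency shifted by $\pm\delta$. This gives Eq. (\ref{main}). Both helicities have the same $\delta$.

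The averages in Eq. (\ref{delta0}) are complete elliptic integrals, and we obtain
\begin{equation}
 \delta=b\;\frac{\dfrac{\Pi(p_{+}^{2}/X_{1}\,|\,\kappa)}{\mathsf K(\kappa)}-\dfrac{r_{c}^{2}+X_{1}}{2r_{c}^{2}+X_{1}+X_{2}}}
 {\dfrac{r_{c}(r_{c}^{2}+3Mr_{c}-2Q^{2})}{r_{c}-M}+p_{-}^{2}\Big(\dfrac{\mathsf E(\kappa)}{\mathsf K(\kappa)}-1\Big)},
 \qquad \kappa=-\frac{p_{+}^{2}}{p_{-}^{2}}.\label{delta}
\end{equation}
Here $\Pi(\nu|\kappa)=\int_0^{\pi/2}(1-\nu\sin^2\vartheta)^{-1}(1-\kappa\sin^2\vartheta)^{-1/2}d\vartheta$, and $\mathsf K$ and $\mathsf E$ are the integrals of the first and second kind with parameter $\kappa$. By Eqs. (\ref{defs}) and (\ref{sph}), every quantity in Eq. (\ref{delta}) is an explicit function of $M$, $a$, $\alpha$, and $r_c$.

\subsection{Interlacing of the two families}

Next we prove that every inclined spherical orbit satisfies
\begin{equation}
 0<2\delta<\Omega_{\theta}.\label{bound}
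\end{equation}
The lower bound is clear from Eq. (\ref{delta0}). The upper bound is equivalent to $\oint\dot\chi\,d\tau<\pi$.

On the orbit, write $\dot\chi=bX_1/U_1-I$ with $I=bR_1/(R_1+R_2)$. Since $x<r$, Eq. (\ref{sph2}) gives $b^2>R_1+R_2$. Hence
\begin{equation}
 2I=b+\frac{bD}{R_{1}+R_{2}}>b+\frac{D}{b}.\label{Ibound}
\end{equation}
Let $s=\sqrt{p^2+p_-^2}$, $s_1=\sqrt{X_1+p_-^2}$, and $\eta=b/s_1$. Then $U_1=s_1^2-s^2$, so $s<s_1$. Evaluating the polynomial identity $\mathcal U+b^2p^2=U_1U_2$ at $p^2=X_1$ and at $p=0$ gives
\begin{equation}
 \eta^{2}=1-\frac{p_{+}^{2}}{X_{1}}<1,\qquad X_{2}=-(1-\eta^{2})p_{-}^{2}.
\end{equation}
It follows that $D=s_1^2-\eta^2p_-^2$, and so
\begin{equation}
 b+\frac{D}{b}=\frac{s_{1}}{\eta}+\frac{\eta X_{1}}{s_{1}}.\label{bD}
\end{equation}
We now use $d\tau=d\vartheta/s$ together with
\begin{equation}
 \frac1s=\frac{1}{s_{1}}+\frac{U_{1}}{ss_{1}(s+s_{1})},\qquad \int_{0}^{2\pi}\frac{X_{1}}{U_{1}}\,d\vartheta=\frac{2\pi}{\eta}.\label{elem}
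\end{equation}
The term $1/s_1$ contributes exactly $2\pi$ to $\oint(bX_1/U_1)d\tau$. Therefore
\begin{equation}
 \pi-\oint\dot\chi\,d\tau=\int_{0}^{2\pi}\Big(2I-s-\frac{2\eta X_{1}}{s+s_{1}}\Big)\frac{d\vartheta}{2s}.
\end{equation}
By Eqs. (\ref{Ibound}) and (\ref{bD}), and because $\eta<1$, the bracket exceeds
\begin{equation}
 s_{1}-s+\frac{\eta X_{1}}{s_{1}}-\frac{2\eta X_{1}}{s+s_{1}}=(s_{1}-s)\Big(1-\frac{\eta X_{1}}{s_{1}(s+s_{1})}\Big).
\end{equation}
This is positive, since $\eta X_1<s_1^2$. The bound (\ref{bound}) is proved.

Neighboring multipoles are separated by $\Omega_\theta$. For large $\ell$ the two families therefore interlace,
\begin{equation}
 {\rm Re}\,\omega^{-}_{\ell mn}<{\rm Re}\,\omega^{+}_{\ell mn}<{\rm Re}\,\omega^{-}_{\ell+1,mn}.
\end{equation}

\subsection{Equatorial modes}

On an equatorial light ring $C=0$ and $\mathcal K=(L-a)^2$. At $r=r_c$, Eq. (\ref{sph}) gives
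\begin{equation}
 \mathcal K=\frac{r^{4}}{Mr-Q^{2}},\qquad p_{-}^{2}=-B=L^{2}-a^{2}=\frac{\mathcal K(3Mr-2Q^{2})}{r^{2}},\qquad
 \frac{\mathcal R''}{2}=\frac{\mathcal K(3Mr-4Q^{2})}{r^{2}}.\label{eqdata}
\end{equation}
The angular speed $\Omega_c=1/|L|$ follows from $p_-^2+\mathcal K=2L(L-a)$. By Eq. (\ref{planar}), the frequency shift is $\delta_c=q/(r_c\dot t)$. Using Eq. (\ref{freqs}), we find for both the prograde and the retrograde ring
\begin{equation}
 \delta_{c}=\gamma Q,\qquad \Omega_{\theta}=\gamma\sqrt{3Mr_{c}-2Q^{2}},\qquad \lambda=\gamma\sqrt{3Mr_{c}-4Q^{2}},\label{equat}
\end{equation}
where
\begin{equation}
 \gamma=\frac{(r_{c}-M)\,\Omega_{c}}{2(Mr_{c}-Q^{2})},\qquad \Omega_{c}=\frac{2\sqrt{Mr_{c}-Q^{2}}}{r_{c}^{2}+3Mr_{c}-2Q^{2}}.\label{gamma}
\end{equation}

Consider modes with large $|m|$ and a fixed number $j$ of polar nodes. They are confined to $p=O(|m|^{-1/2})$, where the coupling is $q\bar\zeta/\zeta^2=(q/r)(1-3ip/r+\dots)$. The leading term gives
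\begin{equation}
 \omega^{\pm}=|m|\Omega_{c}+\left(j+\tfrac12\right)\Omega_{\theta}\pm\delta_{c}-i\left(n+\tfrac12\right)\lambda+O(|m|^{-1}).\label{eqmodes}
\end{equation}
For $j=0$ this replaces Eq. (\ref{old}). The term in $\Omega_\theta$ is already present for a scalar field \cite{Dolan,Yang}. The part of the coupling that is linear in $p$ exchanges the two families and changes $j$ by one. It thus contributes only at order $|m|^{-1}$, unless $2\delta_c=\Omega_\theta$. In that case the error in Eq. (\ref{eqmodes}) is $O(|m|^{-1/2})$.

By Eq. (\ref{equat}), this resonance occurs exactly when $r_c=2Q^2/M$. That radius lies outside the horizon only if $\alpha>1$. For each $\alpha>1$, Eq. (\ref{eqdata}) shows that it is the prograde light ring of the subextremal black hole with
\begin{equation}
 \frac{a}{M}=\frac{2\sqrt{\alpha}}{(1+\alpha)^{3/2}}.\label{res}
\end{equation}
As $\alpha\to\infty$ this curve ends at the extremal Reissner-Nordstr\"om solution. There the electromagnetic modes of multipole $\ell$ are known to coincide with the gravitational modes of multipole $\ell+1$ \cite{Onozawa}.

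We can also take the limit $p_+\to0$ in Eq. (\ref{delta0}). In this limit $X_1X_2\to0$ and $X_1+X_2\to r_c^2(Mr_c/Q^2-2)$. If $r_c>2Q^2/M$, then $X_2\to0$ and $\dot\chi\to q/r_c$, so $\delta\to\delta_c$. If $r_c<2Q^2/M$, then $X_1\to0$ and $I\to q/r_c$, while Eq. (\ref{elem}) gives $\langle bX_1/U_1\rangle\to p_-$. In this case $\delta\to\Omega_\theta-\delta_c$, which describes the same two ladders of frequencies with shifted labels. Both limits tend to $\Omega_\theta/2$ as the curve (\ref{res}) is approached. The upper bound in Eq. (\ref{bound}) is therefore sharp.

Equation (\ref{equat}) has two further consequences. The first is the sum rule
\begin{equation}
 \Omega_{\theta}^{2}=\lambda^{2}+2\delta_{c}^{2},\label{sum}
\end{equation}
which holds for all $M$, $a$, and $\alpha$. The second is an inversion formula. We have $\lambda^2+\delta_c^2=3\gamma^2(Mr_c-Q^2)$ and $\lambda^2+4\delta_c^2=3\gamma^2Mr_c$. Writing $r_c=Me^{2\xi}$, we get
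\begin{equation}
 \sinh\xi=\frac{\lambda^{2}+\delta_{c}^{2}}{\Omega_{c}\sqrt{3(\lambda^{2}+4\delta_{c}^{2})}},\qquad
 \frac{\alpha}{1+\alpha}=\frac{3\delta_{c}^{2}\,e^{2\xi}}{\lambda^{2}+4\delta_{c}^{2}}.\label{inv}
\end{equation}
The mass then follows from Eq. (\ref{gamma}), and the spin from $a^2=L^2-p_-^2$. The three rates $(\Omega_c,\lambda,\delta_c)$ of one light ring thus determine the remnant uniquely.

Let us compare with the two known limits. For $a=0$ we have $\Omega_\theta=\Omega_c$ and
\begin{equation}
 {\rm Re}\,\omega^{\pm}\simeq\Omega_{c}\Big(\ell+\frac12\pm\frac{Q}{r_{c}}\Big),\qquad \frac{Q}{r_{c}}=\frac{2\sqrt\alpha}{3\sqrt{1+\alpha}+\sqrt{9+\alpha}}.
\end{equation}
This is the large-$\ell$ value of the square root of the peak of Moncrief's potentials \cite{Moncrief},
\begin{equation}
 \frac{\Delta}{r^{5}}\Big[\ell(\ell+1)r-3M+\frac{4Q^{2}}{r}\pm\sqrt{9M^{2}+4Q^{2}(\ell-1)(\ell+2)}\Big].
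\end{equation}
Near extremality, with $M=1$ and $a>1/2$, the prograde radius tends to $1$. For $j=0$, the term of order $m^0$ in ${\rm Re}\,\omega^-$ becomes
\begin{equation}
 \frac{\Omega_{\theta}}{2}-\delta_{c}\simeq\lambda\,\frac{\sqrt{1+2a^{2}}-2\sqrt{1-a^{2}}}{2\sqrt{4a^{2}-1}}.\label{NH}
\end{equation}
In Eqs. (5), (6), and (13a) of Ref. \cite{Dias}, the real part of the frequency is a multiple of $m$ minus $\lambda\sqrt{-\lambda_2}/[2(1+a^2)]$, where
\begin{equation}
 \lambda_{2}=4(1-4a^{2})m^{2}-4(1+a^{2})\big(2\sqrt{1-a^{2}}-\sqrt{1+2a^{2}}\big)m+O(1).
\end{equation}
Expanding the square root reproduces Eq. (\ref{NH}).

\subsection{Small MOG parameter}

So far $\alpha$ was fixed as $\ell\to\infty$. For $\alpha\lesssim\ell^{-2}$, the shift $\delta$ is no larger than the error in Eq. (\ref{main}). We now derive a formula for the splitting that is uniform on $0<\alpha\leq1$, for black holes bounded away from extremality. The calculation also checks Eq. (\ref{delta}) without using the transport equations (\ref{two}).

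We start from Hintz's exact separated equations for positive spin \cite{Hintz}, with the angular part in the form of Ref. \cite{DCH}. Put $L=m/\omega$ and
\begin{equation}
 c=\frac{3M}{2Q},\qquad \beta=2\sqrt{\alpha(1+\alpha)},\qquad V=aL-(1+2\alpha)(a^{2}-p^{2}),\qquad \tilde P=P+2\alpha\Delta.
\end{equation}
With $\partial=\sqrt\Delta\,\partial_r$ and the separation constant $\Lambda$, these equations are
\begin{align}
 (\partial_{\theta}-W)S_{1}&=-i(\Lambda+T)S_{2},&(\partial_{\theta}+W)S_{2}&=-i(\Lambda-T)S_{1},\\
 (\partial-W_{r})z_{1}&=(T_{r}-i\Lambda)z_{2},&(\partial+W_{r})z_{2}&=(T_{r}+i\Lambda)z_{1},
\end{align}
where
\begin{equation}
 W=\frac32\cot\theta+\frac{\omega V}{a\sin\theta},\quad T=-c-\beta\omega p,\quad
 W_{r}=\frac{3\Delta'/4+i\omega\tilde P}{\sqrt\Delta},\quad T_{r}=ic-\beta\omega x.
\end{equation}
Eliminating $S_2$ and $z_2$, and defining $\varepsilon=\beta\omega/(\Lambda-c)$, we obtain
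\begin{align}
 \partial_{\theta}^{2}S_{1}+(\Lambda^{2}-T^{2}-W^{2}-\partial_{\theta}W)S_{1}&=\frac{\varepsilon a\sin\theta}{1-\varepsilon p}(\partial_{\theta}-W)S_{1},\label{ang}\\
 \partial^{2}z_{1}-(\Lambda^{2}+T_{r}^{2}+W_{r}^{2}+\partial W_{r})z_{1}&=-\frac{i\varepsilon\sqrt\Delta}{1-i\varepsilon x}(\partial-W_{r})z_{1}.\label{rad}
\end{align}
Write $\Lambda^2=c^2+\omega^2\Lambda_0^2$. Since $c\beta=3(1+\alpha)$, the left-hand sides are regular at $\alpha=0$. The two families have opposite signs of $\Lambda$, so they differ only through $\varepsilon$. The leading potentials are $\omega^2\dot\theta^2$ and $\omega^2\mathcal R/\Delta$, provided we identify
\begin{equation}
 \Lambda_{0}^{2}=\mathcal K-4\alpha aL+\beta^{2}a^{2}=\frac{\alpha^{2}D^{2}}{\mathcal K}.\label{Lam}
\end{equation}
Thus our constant $D$ is fixed by the classical limit of Hintz's separation constant. The two values of $\varepsilon$ are
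\begin{equation}
 \varepsilon=\frac{3(1+\alpha)}{\omega\Lambda_{0}^{2}}\pm\varepsilon_{0}\Gamma,\qquad
 \varepsilon_{0}=\frac{\beta}{\Lambda_{0}}=\frac{2b}{D},\qquad \Gamma=\sqrt{1+\frac{c^{2}}{\omega^{2}\Lambda_{0}^{2}}}.\label{eps}
\end{equation}
They equal $\pm\varepsilon_0+O(\ell^{-1})$, uniformly in $\alpha$.

For $\alpha\leq1$ the orbit does not meet the pole in Eq. (\ref{ang}). Indeed, $C\leq0$ and $r_c>M$ give
\begin{equation}
 \mathcal K\geq\frac{r_{c}^{4}}{Mr_{c}-Q^{2}}>(1+\alpha)M^{2}>4\alpha^{2}a^{2}.
\end{equation}
By Eq. (\ref{geo}) and the triangle inequality,
\begin{equation}
 \Lambda_{0}^{2}(1-\varepsilon_{0}^{2}p^{2})=\dot\theta^{2}+\Big(\frac{L}{\sin\theta}-(1+2\alpha)a\sin\theta\Big)^{2}\geq(\sqrt{\mathcal K}-2\alpha a)^{2}>0.\label{nopole}
\end{equation}
We may therefore treat $\varepsilon$ as a free parameter, on which every term of the WKB expansion depends smoothly.

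At first subleading order, the derivatives on the right of Eqs. (\ref{ang}) and (\ref{rad}) only rescale the amplitudes. The other terms add $\omega\varepsilon V/(1-\varepsilon p)$ and $\omega\varepsilon\tilde P/(1-i\varepsilon x)$ to the two potentials. At fixed quantum numbers, the change of the angular potential must average to zero, and the change of the radial potential must vanish at $r_c$. Adding these two conditions removes the change of the separation constant. Since $\partial_\omega(\omega^2\dot\theta^2+\omega^2\mathcal R/\Delta)=2\omega\dot t$ at fixed $m$, the part of the frequency that depends on $\varepsilon$ is
\begin{equation}
 \sigma(\varepsilon)=-\frac{\varepsilon}{2\langle\dot t\rangle}\left[\frac{\tilde P}{1-i\varepsilon x}+\Big\langle\frac{V}{1-\varepsilon p}\Big\rangle\right]_{r_{c}}.\label{sigma}
\end{equation}

We now show that
\begin{equation}
 \sigma(-\varepsilon_{0})-\sigma(\varepsilon_{0})=\frac{\varepsilon_{0}}{\langle\dot t\rangle}\left[\frac{\tilde P}{1+\varepsilon_{0}^{2}x^{2}}+\Big\langle\frac{V}{1-\varepsilon_{0}^{2}p^{2}}\Big\rangle\right]_{r_c}=2\delta.\label{agree}
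\end{equation}
By Eq. (\ref{uv}), the function $y=v/U_1$ obeys $\dot y=p(1+y^2)+iby$. It also has $|y|^2=U_2/U_1$ and ${\rm Im}\,y=bp/U_1$. For $Y=1+i\varepsilon_0py$, these relations give $|Y|^2=1-\varepsilon_0^2p^2$ and
\begin{equation}
 \frac{d\arg Y}{d\tau}=\frac{2bp^{2}}{U_{1}}+\frac{\varepsilon_{0}(U_{2}-\varepsilon_{0}bp^{2})}{1-\varepsilon_{0}^{2}p^{2}}
 =\frac{2bp^{2}}{U_{1}}-\frac{\varepsilon_{0}V}{1-\varepsilon_{0}^{2}p^{2}}+b-\frac{(1+\alpha)D}{b}.\label{arg}
\end{equation}
The second equality uses Eq. (\ref{Lam}). By Eq. (\ref{nopole}), $Y$ never vanishes. It tends to $1$ when the orbit is deformed into an equatorial one, so its winding number is zero. The average of Eq. (\ref{arg}) therefore vanishes.

For the radial term, Eqs. (\ref{sph}) and (\ref{sph2}) give $1+\varepsilon_0^2x^2=(R_1+R_2)^2/D^2$ and $\tilde P=\alpha(r-M)(R_1+R_2)/(2r)$ at $r_c$. Using $(1+\alpha)x=r+\alpha(r-M)$, we find
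\begin{equation}
 \frac{\varepsilon_{0}\tilde P}{1+\varepsilon_{0}^{2}x^{2}}+b-\frac{(1+\alpha)D}{b}=b-\frac{bD}{R_{1}+R_{2}}=\frac{2bR_{2}}{R_{1}+R_{2}}.
\end{equation}
Combining this with the average of Eq. (\ref{arg}) and with Eq. (\ref{delta0}) proves Eq. (\ref{agree}). The two derivations thus agree at every inclination. We also see that $\omega^-$ has $\Lambda>0$, which is the family that becomes gravitational in the Kerr limit \cite{DCH}.

By Eq. (\ref{agree}), the difference quotient of the frequency between the two values (\ref{eps}) is $-\delta/\varepsilon_0+O(\ell^{-1})$. The ratio $\delta/\varepsilon_0$ is positive, and by Eq. (\ref{agree}) it tends to $\langle\rho^2\rangle/(2\langle\dot t\rangle)$ as $\alpha\to0$. The two values of $\varepsilon$ differ by $2\varepsilon_0\Gamma$, up to a relative error $O(\ell^{-1})$. Finally, replacing $\Lambda_0^2$ by $\mathcal K$ changes $\Gamma^2$ only by $O(\ell^{-2})$. We arrive at
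\begin{equation}
 \omega^{+}_{\ell mn}-\omega^{-}_{\ell mn}=2\delta\,\sqrt{1+\frac{9(1+\alpha)}{4\alpha\,\omega_{0}^{2}\mathcal K}}\;\big[1+O(\ell^{-1})\big].\label{uniform}
\end{equation}
The error is now relative, and it is uniform as $\alpha\to0$. In that limit the splitting becomes $3\langle\rho^2\rangle/(\omega_0\mathcal K\langle\dot t\rangle)$, which is the difference between the electromagnetic and gravitational frequencies of the Kerr black hole. For $a=0$ it equals $1/[\sqrt{27}M(\ell+\frac12)]$, in agreement with the Schwarzschild expansion of Ref. \cite{Ottewill}.

\section{Conclusions}
\label{Conclusion}

We have extended the light ring/QNM correspondence for the Kerr-MOG black hole to the coupled tensor and vector perturbations. The main step was the exact solution (\ref{exact}) of the conversion equations, whose phase separates into a radial and an angular part.

Each geodesic frequency is replaced by the doublet (\ref{main}), with the shift (\ref{delta}). For inclined orbits the two families interlace. The bound on their separation is approached at the prograde light ring on the curve (\ref{res}), which exists only for $\alpha>1$. The equatorial modes obey the sum rule (\ref{sum}), and they determine $\alpha$ through Eq. (\ref{inv}). For small $\alpha$, Eq. (\ref{uniform}) connects the splitting to its value in general relativity.

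These are large-$\ell$ results for the matter-free theory with constant $G$ and a massless vector field. Precise values for $\ell=2$ still require a numerical solution such as that of Ref. \cite{DCH}. Since $\alpha$ enters only through $Q$, the same formulas describe the gravito-electromagnetic ringdown of subextremal Kerr-Newman black holes.

\end{document}
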